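\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\cl}{{\overline\Omega}}
\newcommand{\dn}{\partial_\nu}
\newcommand{\bn}{\mathbf n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Inverse Problem for Switching and Ignition Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of the coefficient $a$ in $-\Delta u=a(x)f(u)$ from the boundary amplitudes at which a stable steady state disappears. No flux is measured. We show that the thresholds for boundary profiles near a single one determine every bounded nonnegative $a$ in dimension $n\ge2$, for a class of nonlinearities that includes the exponential, Allen--Cahn and pull-in models. We also find the exact gauge when the nonlinearity is unknown, and prove that in thermal ignition it suffices to know which boundary temperatures admit a steady state.
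\end{abstract}

\maketitle

\section{Introduction}

Many nonlinear media respond abruptly to a slowly increasing load. A reacting solid ignites when its surface becomes too hot~\cite{FK}, a charged membrane collapses onto a nearby plate~\cite{GPW}, and a bistable material switches between its states. The critical load can be observed even when the state of the medium cannot, and it is natural to ask what it reveals about the interior. Mathematically, the critical load is the location of a fold in a branch of solutions of a semilinear elliptic equation. The recovery of a coefficient from such switching measurements is one of the open problems in the survey of Ren~\cite[Section 4]{Ren}, where the derivative of the threshold with respect to the coefficient is computed.

Much is known when the boundary flux is measured. Uniqueness has been obtained by first order linearization~\cite{IS,IN,Sun} and by higher order linearization~\cite{FO,LLLS}. Johansson, Nurminen and Salo~\cite{JNS} showed that the Cauchy data near an arbitrary solution, which may be a fold, determine a general nonlinearity locally up to a gauge. Liimatainen and Lin~\cite{LL} found nonlinearities for which this gauge is broken, and Salo and Tzou~\cite{ST} reduced the measurement to the flux at one point for power nonlinearities. All of these results require Neumann data. There is also a theory of inverse bifurcation problems, in which the nonlinearity of an ordinary differential equation is recovered from a whole bifurcation curve~\cite{Kamimura}. We know of no earlier uniqueness theorem for a multidimensional coefficient from thresholds alone.

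Here we prove such a theorem when the boundary profile ranges over an arbitrarily small open set. The thresholds near one fold determine the coefficient $a$ in $-\Delta u=a(x)f(u)$ among all bounded nonnegative functions (Theorem~\ref{thm:main}). We assume nothing about the size, smoothness or support of $a$. A smooth reaction term $F(x,u)$ that is analytic in $u$, and not quadratic on the boundary, is determined exactly up to translations of $u$ that vanish on the boundary (Theorem~\ref{thm:gauge}). For the exponential model in dimensions $2\le n\le9$, the set of boundary temperatures that admit a steady state determines $a$ (Theorem~\ref{thm:ignition}).

The difficulty is that linearizing the data does not give a Dirichlet-to-Neumann map. Modulating the profile gives instead a quadratic internal functional, in which both the weight and the underlying equation are unknown. We show that this functional is a Toeplitz form on harmonic functions, up to a compact error. Comparing its symbols at two nearby folds eliminates $a$ and yields the missing linearized flux.

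Section~2 defines the thresholds and derives the internal functional. Section~3 contains the uniqueness theorems. Thermal ignition is treated in Section~4, with full and partial data, and Section~5 discusses what remains open.

\section{Switching thresholds}

The steady states of the medium are the solutions of
\begin{equation}\label{pde}
-\Delta u=F(x,u)\quad\text{in }\Omega,\qquad u=g\quad\text{on }\bd .
\end{equation}
We make the following assumptions.
\begin{enumerate}
\item[(A-1)] $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with smooth boundary.
\item[(A-2)] $F(x,t)=a(x)f(t)$, where $a\in L^\infty(\Omega)$ and $a\ge0$.
\item[(A-3)] The known function $f$ is smooth on an open interval containing the values of $u$ on $\cl$, and $f'''$ does not vanish identically on any subinterval.
\item[(A-4)] If $f'(t+s)=cf'(t)$ for all $t$ in an open interval, with constants $s$ and $c\neq0$, then $f(t+s)=cf(t)$ on that interval.
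\end{enumerate}
Assumption (A-4) holds for $e^t$ and $\sin t$. It also holds whenever $f''/f'$ is a nonconstant rational function, since then $s=0$ and $c=1$. Thus we may take for $f$ any polynomial of degree at least three, such as $t-t^3$, the pull-in law $(1-t)^{-2}$, or the Arrhenius law $e^{-1/t}$. The results of this section also hold, with the same proofs, for any $F\in C^\infty(\cl\times\R)$.

We take $g\in C^2(\bd)$ and denote its harmonic extension by $H_g$. Solutions belong to $Y=W^{2,4n}(\Omega)$, which embeds in $C^{1,3/4}(\cl)$. We write $\nu$ for the outward normal, $d(x)$ for the distance to $\bd$, and $\omega>0$ for a first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_1$. The function $\omega$ is smooth on $\cl$ and comparable to $d$.

Given a solution $u$, set $V=F_t(x,u)$ and $L=-\Delta-V$. We call $u$ a \emph{fold} if there is a function $\phi>0$ with
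\begin{equation}\label{fold}
L\phi=0\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }\bd,\qquad \int_\Omega F_{tt}(x,u)\phi^3\,dx\ne0 .
\end{equation}
This is the usual nondegenerate turning point at which a stable branch ends~\cite{CR}. The Dirichlet kernel of $L$ is spanned by $\phi$, and $\dn\phi<0$ by Hopf's lemma. We normalize $\phi$ by $\int_\bd\dn\phi\,dS=-1$ and put
\[
W=F_{tt}(x,u)\,\phi .
\]
Green's identity takes the form
\begin{equation}\label{green}
\int_\Omega\phi\,Lw\,dx=\int_\bd w\,\dn\phi\,dS,\qquad w\in Y .
\end{equation}
Nearby folds are described by the standard extended system~\cite{MS}.

\begin{prop}\label{prop:fold}
Let $u_*$ be a fold with boundary value $g_*$ and eigenfunction $\phi_*$. For $g$ near $g_*$ in $C^2(\bd)$, the system
\begin{equation}\label{extended}
\begin{gathered}
-\Delta u=F(x,u),\qquad -\Delta\phi=F_t(x,u)\phi\qquad\text{in }\Omega,\\
u=g+s,\quad\phi=0\quad\text{on }\bd,\qquad\int_\bd\dn\phi\,dS=-1
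\end{gathered}
\end{equation}
has a unique solution $(u,\phi,s)=(u^g,\phi^g,T(g))$ near $(u_*,\phi_*,0)$ in $Y\times Y\times\R$. It depends smoothly on $g$, and each $u^g$ is a fold.
\end{prop}

\begin{proof}
By the implicit function theorem, it suffices to solve uniquely
\[
Lv=f_1,\qquad L\eta=Wv+f_2,\qquad\int_\bd\dn\eta\,dS=c ,
\]
with $v$ constant and $\eta=0$ on $\bd$, for given $f_1,f_2\in L^{4n}(\Omega)$ and $c\in\R$. By the Fredholm alternative and \eqref{green}, the first equation fixes the constant and determines $v$ up to a multiple of $\phi_*$. Since $\int W\phi_*^2\ne0$, the second equation is solvable for exactly one such multiple. It determines $\eta$ up to a multiple of $\phi_*$, which is fixed by the third equation. Positivity of $\phi$ and the last condition in \eqref{fold} persist under small $C^1$ perturbations.
\end{proof}

The number $T(g)$ is the constant that must be added to $g$ to reach the fold. We now modulate the boundary value, replacing $g$ by $g+\epsilon h$, and expand in $\epsilon$. Let $v_h$ be the derivative of $u^g$ in the direction $h$. Differentiating \eqref{extended}, and applying \eqref{green} to the derivative of $\phi^g$, we obtain
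\begin{equation}\label{vh}
Lv_h=0\ \text{ in }\Omega,\qquad v_h=h+DT(g)h\ \text{ on }\bd,\qquad\int_\Omega W\phi\,v_h\,dx=0 .
\end{equation}
Here $L$, $W$ and $\phi$ are those of the fold $u^g$. Taking $w=v_h$ in \eqref{green} gives the first order term
\begin{equation}\label{first}
DT(g)h=\int_\bd h\,\dn\phi\,dS=-\int_\Omega V\phi\,H_h\,dx .
\end{equation}
The second derivative $w$ of $u^g$ in the directions $h,h'$ satisfies $Lw=F_{tt}(x,u^g)v_hv_{h'}$ and equals the constant $D^2T(g)(h,h')$ on $\bd$. At second order we therefore find the internal functional
\begin{equation}\label{second}
-D^2T(g)(h,h')=\int_\Omega W\,v_hv_{h'}\,dx .
\end{equation}

In an experiment one fixes a profile $\gamma\in C^2(\bd)$, applies the boundary value $\tau\gamma$, and varies the amplitude $\tau$ until the state disappears. Let $g_*=\tau_*\gamma_*$ with $\tau_*\ne0$. We call the fold \emph{transversal} if $\int_\bd\gamma_*\dn\phi_*\,dS\ne0$, as is the case for every nonzero profile $\gamma_*\geq0$. By \eqref{first}, for $\gamma$ near $\gamma_*$ the equation $T(\tau\gamma)=0$ then has a unique solution $\tau(\gamma)$ near $\tau_*$. This is the \emph{switching threshold}.

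The thresholds determine $T$ near $g_*$. Indeed, $T(g)=0$ if and only if $\tau(g/\tau_*)=\tau_*$, and the zero set determines $T$ because $T(g+c)=T(g)-c$ for small constants $c$. Hence \eqref{first} and \eqref{second} are known from the data.

We will need the following boundary regularity of $\phi$, which is a form of the higher order boundary Harnack principle~\cite{DS}.

\begin{prop}\label{prop:ratio}
The ratio $\rho=\phi/\omega$ is positive on $\cl$, belongs to $C^{1,3/4}(\cl)$, and satisfies $\dn\rho=0$ on $\bd$.
\end{prop}

\begin{proof}
Positivity follows from Hopf's lemma. The functions $\rho$ and $\omega\nabla\rho=\nabla\phi-\rho\nabla\omega$ are bounded, and
\[
\nabla\cdot(\omega^2\nabla\rho)=(\lambda_1-V)\rho\,\omega^2 .
\]
In boundary normal coordinates $(y,d)$ the function $\omega/d$ is smooth and positive, so the equation becomes
\[
\nabla_y\cdot(M\nabla_y\rho)+d^{-2}\partial_d(d^2A\,\partial_d\rho)\in L^\infty ,
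\]
with a smooth positive definite matrix $M$ and a smooth function $A>0$. Put $\tilde\rho(y,z)=\rho(y,|z|)$ for $z\in\R^3$. For $z\ne0$ the left side is $\nabla_y\cdot(M\nabla_y\tilde\rho)+\nabla_z\cdot(A\nabla_z\tilde\rho)$, and the coefficients are Lipschitz in $(y,z)$. Since $\nabla\tilde\rho=O(1/|z|)$, the function $\tilde\rho$ is in $H^1$ and is a weak solution across $z=0$. By interior regularity~\cite[Section 8.11]{GT} it is of class $C^{1,3/4}$. It is even in $z$, so $\nabla_z\tilde\rho=0$ at $z=0$.
\end{proof}

\section{Inverse Problem}

We compare two media, distinguished by the index $j=1,2$. Throughout this section we assume that their data agree in the following sense.

\begin{hypo}\label{hyp}
The two media have folds with the same boundary value $g_*$, and $T_1=T_2$ on an open ball $\cB\subset C^2(\bd)$ centered at $g_*$.
\end{hypo}

By Section~2, this holds if the folds are transversal and $\tau_1(\gamma)=\tau_2(\gamma)$ for all $\gamma$ near $\gamma_*$. The folds themselves are not assumed to coincide. We write $T$ for $T_1=T_2$, and omit the superscript $g\in\cB$ when it is fixed. Constants may depend on $g$.

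Put $a=a_1+a_2$, so that
\begin{equation}\label{bounds}
|V_j|\le Ca,\qquad|W_j|\le Ca\,\omega .
\end{equation}
Let $K\subset\cl$ be the support of the measure $a\,dx$, and let $U$ be the union of the components of $\R^n\setminus K$ that meet $\R^n\setminus\cl$. Note that $\bd\setminus K\subset U$. We call $x_0\in K$ \emph{exposed} if it is the unique nearest point of $K$ to some $p\in U$. Every point of $K\cap\bd$ is exposed. The exposed points are dense in $\partial U$: if $q\in U$ is close to $\partial U$ and $x_0$ is a nearest point of $K$ to $q$, we may take $p=(q+x_0)/2$.

It follows from \eqref{first} that $\dn\phi_1=\dn\phi_2$. Thus $\phi_1-\phi_2$, extended by zero outside $\Omega$, is harmonic in $U$, and so it vanishes there. Consequently
\begin{equation}\label{rho}
\rho_1=\rho_2\quad\text{on }\bd\text{ and at every exposed point.}
\end{equation}

We first compare the internal functional with a form on harmonic functions. Let $\cH$ be the closure in $C(K)$ of the functions $H_h|_K$, $h\in C^2(\bd)$.

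\begin{prop}\label{prop:compact}
For $g\in\cB$ and $h\in C^2(\bd)$,
\begin{equation}\label{corrector}
\|v_{j,h}-H_h\|_{H^1}\le C\|\sqrt a\,\omega H_h\|_{L^2},\qquad
\|v_{j,h}-H_h\|_{Y}\le C\|aH_h\|_{L^{4n}} .
\end{equation}
Moreover, there is a compact operator $\cK$ on $L^2(\Omega)$ such that
\begin{equation}\label{compact}
\int_\Omega(W_1-W_2)HH'\,dx=\big(\cK(\sqrt a\,\omega H),\sqrt a\,\omega H'\big)_{L^2},\qquad H,H'\in\cH .
\end{equation}
\end{prop}

\begin{proof}
We drop the index $j$ and write $H=H_h$, $\xi=\sqrt a\,\omega H$ and $v_h=H+c+z$, where $c=DT(g)h$. By \eqref{first} and \eqref{bounds}, $|c|\le C\int a\omega|H|$. By \eqref{vh}, $z$ vanishes on $\bd$ and
\[
Lz=V(H+c),\qquad\int_\Omega W\phi\,z\,dx=-\int_\Omega W\phi\,(H+c)\,dx .
\]
Since $L$ is Fredholm with kernel spanned by $\phi$, and $\int W\phi^2\ne0$, we have
\[
\|z\|_{H^1}\le C\|Lz\|_{H^{-1}}+C\Big|\int_\Omega W\phi\,z\,dx\Big| .
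\]
Hardy's inequality gives $\|VH\|_{H^{-1}}\le C\|\xi\|_{L^2}$, which proves the first estimate in \eqref{corrector}. The second follows in the same way, with $Y$ and $L^{4n}$ in place of $H^1$ and $H^{-1}$.

By the first estimate, $v_h-H=R\xi$ for a bounded linear operator $R:L^2\to H^1$, which is compact as an operator on $L^2$. Also $WH=b\xi$ with a bounded function $b$ that does not depend on $h$. Hence
\[
\int_\Omega W(v_hv_{h'}-HH')\,dx=\int_\Omega\big(b\xi\,R\xi'+b\xi'R\xi+W\,R\xi\,R\xi'\big)\,dx ,
\]
and the right side is the form of a compact operator. We subtract these identities for $j=1,2$. The terms $\int W_jv_{j,h}v_{j,h'}$ cancel by \eqref{second}. This gives \eqref{compact} for harmonic extensions, and it extends to $\cH$ by continuity.
\end{proof}

We will test \eqref{compact} on singular solutions, as is customary in boundary determination~\cite{Alessandrini}. For $p\in U$ and a real spherical harmonic $S_N$ of degree $N\ge1$, consider the multipole
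\begin{equation}\label{multipole}
|x-p|^{2-n-N}S_N\Big(\frac{x-p}{|x-p|}\Big).
\end{equation}
It belongs to $\cH$, and so do its derivatives. To see this, let $\mu$ be a measure on $K$ that annihilates $\cH$. Its Newtonian potential (logarithmic if $n=2$) vanishes outside $\cl$, and hence in $U$. Since \eqref{multipole} is a combination of derivatives of the fundamental solution, $\mu$ annihilates it and its derivatives. The Hahn--Banach theorem gives the claim.

Let $x_0$ be exposed, with corresponding point $p$. Choose $S_N$ so that $|S_N|$ is largest in the direction of $x_0-p$, and normalize \eqref{multipole} to equal $1$ at $x_0$. The resulting functions are bounded by $1$ on $K$ and tend to zero on $K\setminus\{x_0\}$ as $N\to\infty$. Approximating them by harmonic extensions and using \eqref{corrector}, we obtain $h_N\in C^2(\bd)$ such that, for every $g\in\cB$,
\begin{equation}\label{peak}
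v_{j,h_N}(x_0)\to1,\qquad v_{1,h_N}-v_{2,h_N}\to0\quad\text{in }C^1(\cl).
\end{equation}
In particular, the maps $g\mapsto u_j^g(x_0)$ have nonzero derivative everywhere, and so they are open.

The continuous symbol of a compact Toeplitz operator on a harmonic Bergman space vanishes on the boundary~\cite{CLN}. We need a version of this fact for the arbitrary weight $a\omega^2$ and a symbol that may be as large as $1/\omega$. The following concentration estimate is the main step. Since $a$ may be rough, or may vanish to infinite order at $\bd$, the poles must be adapted to $a$.

\begin{prop}\label{prop:conc}
Let $x_0$ be exposed. For large integers $m$ there are points $p_m\in U$ in a bounded set, points $x_m\to x_0$, and constants $c_m>0$ such that $B_m(x)=c_m|x-p_m|^{-m-2}$ satisfies
\begin{equation}\label{conc}
\int_\Omega a\omega^2B_m\,dx=1,\qquad\int_\Omega a\omega\,|x-x_m|^{7/4}B_m\,dx\to0 .
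\end{equation}
\end{prop}

\begin{proof}
If $x_0\in\Omega$, take $x_m=x_0$ and let $p_m=p$ be a point of $U$ whose unique nearest point in $K$ is $x_0$. Define $c_m$ by the first condition. The ball of small radius $\epsilon$ about $x_0$ contributes at most $C\epsilon^{7/4}$ to the second integral, since $\omega(x_0)>0$. On the rest of $K$ we have $|x-p|\ge|x_0-p|+2\delta$ for some $\delta>0$, while $c_m\le C_\delta(|x_0-p|+\delta)^{m+2}$ because $x_0\in K$. This proves \eqref{conc}.

Now let $x_0\in\bd$. For $p$ in a thin exterior collar of $\bd$, let $s=s(p)>0$ be the distance to $\bd$, let $\pi(p)$ be the nearest boundary point, and put $\bn=(\pi(p)-p)/s=-\nabla s$. The functions $s$ and $\pi$ are smooth up to $\bd$. Define
\[
\theta(p)=s^2+|\pi(p)-x_0|^2,\qquad
\Phi(p)=\int_\Omega\frac{a\omega\,dx}{|x-p|^{m}},\qquad
\Psi=s^{m-n}e^{-m\theta}\Phi .
\]

\emph{Step 1: choice of the pole.} We have $\omega(x)\le C|x-p|$ and $|x-p|\ge s$ in $\Omega$. Thus, for $m\ge n+2$,
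\[
s^m\Phi\le C\int_{|x-p|\ge s}\Big(\frac{s}{|x-p|}\Big)^{n+2}|x-p|\,dx\le Cs^{n+1},
\]
and $\Psi\le Cse^{-m\theta}$ with $C$ independent of $m$. On the other hand, let $q=x_0+\delta\nu(x_0)$ with $\delta>0$ small. Since $x_0\in K$, we have $\Phi(q)^{1/m}\to1/\delta$, so $\Psi(q)\ge e^{-2m\delta^2}$ for large $m$. It follows that $\Psi$ attains its maximum at an interior point $p_m$ of the collar, and that $\theta(p_m)\le3\delta^2$ for large $m$. As $\delta$ is arbitrary, $p_m\to x_0$. From now on $p=p_m$, so that $s\to0$.

\emph{Step 2: mean and variance.} Let $\langle\cdot\rangle$ denote the average with respect to the probability measure $\Phi^{-1}a\omega|x-p|^{-m}dx$, and set
\[
Z=\frac{x-p}{|x-p|^2},\qquad\sigma^2=\big\langle|Z-\langle Z\rangle|^2\big\rangle .
\]
Differentiation in $p$ gives $\nabla\Phi=m\langle Z\rangle\Phi$ and $\Delta\Phi=m(m+2-n)\langle|Z|^2\rangle\Phi$. The condition $\nabla\log\Psi=0$ therefore reads
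\begin{equation}\label{mean}
\langle Z\rangle=\frac{\bn}{s}-\kappa\bn+\mathbf b,\qquad\kappa=\frac{n}{ms}+2s ,
\end{equation}
where $\mathbf b=\nabla|\pi(p)-x_0|^2$ is orthogonal to $\bn$ and tends to zero. In particular $s\kappa\to0$ and $s|\langle Z\rangle|\to1$. The condition $\Delta\log\Psi\le0$ gives
\[
m(m+2-n)\sigma^2-m(n-2)|\langle Z\rangle|^2\le\frac{m-n}{s^2}+\frac{Cm}{s},
\]
and hence
\begin{equation}\label{variance}
\sigma^2\le\frac{n-1+o(1)}{ms^2}.
\end{equation}

\emph{Step 3: mean depth.} The domain contains a ball of fixed radius $r_0$ with center $x_c=p+(s+r_0)\bn$. For $x\in\Omega$,
\[
d(x)\ge r_0-|x-x_c|\ge\frac{r_0^2-|x-x_c|^2}{2r_0}.
\]
Dividing by $|x-p|^2$ and expanding, we find
\[
\frac{d(x)}{|x-p|^2}\ge-\bn\cdot\Big(Z-\frac\bn s\Big)-s'\Big|Z-\frac\bn s\Big|^2,\qquad s'=s+\frac{s^2}{2r_0}.
\]
We average this inequality and use \eqref{mean} and \eqref{variance}. Since $s'\kappa^2=o(\kappa)$ and $s'|\mathbf b|^2=o(s)$, for large $m$ we get
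\begin{equation}\label{depth}
\Big\langle\frac{d(x)}{|x-p|^2}\Big\rangle\ge\kappa-s'\big(\kappa^2+|\mathbf b|^2+\sigma^2\big)\ge\frac12\Big(\frac1{ms}+s\Big)\ge\frac12\,m^{-5/8}s^{-1/4}.
\end{equation}
The last step uses $A+B\ge A^{5/8}B^{3/8}$.

\emph{Step 4: conclusion.} Let $x_m=p+\langle Z\rangle/|\langle Z\rangle|^2$. Then $|x_m-p|=(1+o(1))s$, so $x_m\to x_0$, and
\[
|Z-\langle Z\rangle|=\frac{|x-x_m|}{|x-p|\,|x_m-p|}.
\]
The measure $d\mu=\Phi^{-1}a\omega|x-p|^{-m-2}dx$ has mass at most $s^{-2}$, and
\[
\int|x-x_m|^2d\mu=|x_m-p|^2\sigma^2\le C/m .
\]
By H\"older's inequality, $\int|x-x_m|^{7/4}d\mu\le Cm^{-7/8}s^{-1/4}$. By \eqref{depth}, $\int\omega\,d\mu\ge cm^{-5/8}s^{-1/4}$ with $c>0$. Once $c_m$ is fixed by the first condition in \eqref{conc}, the second integral there is the quotient of these two quantities. It is therefore $O(m^{-1/4})$.
\end{proof}

It follows from \eqref{conc} that the integral of $a\omega B_m$ outside any neighborhood of $x_0$ tends to zero. Thus
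\begin{equation}\label{delta}
\int_\Omega a\omega^2\,\Theta\,B_m\,dx\to\Theta(x_0),\qquad\Theta\in C(\cl).
\end{equation}
In what follows $m=2(N+n-2)$ with $N\to\infty$. Note that $B_m$ does not depend on $g$.

\begin{prop}\label{prop:null}
Let $x_0$ be exposed. For every $g\in\cB$ and $r\in C^{1,3/4}(\cl)$,
\[
\int_\Omega(W_1-W_2)\,r\,B_m\,dx\to0 .
\]
\end{prop}

\begin{proof}
Extend $r$ to $C^{1,3/4}(\R^n)$ and let $\ell_m$ be its first order Taylor polynomial at $x_m$. By \eqref{bounds} and \eqref{conc}, we may replace $r$ by $\ell_m$.

Let $P_i$ be the multipoles \eqref{multipole} at $p=p_m$ corresponding to an orthonormal basis of spherical harmonics of degree $N$. By the addition theorem, after multiplication by a common constant they satisfy $\sum P_i^2=c_m|x-p|^{-m}=|x-p|^2B_m$. Taking the gradient and the Laplacian gives
\[
\sum_iP_i\nabla P_i=-\frac m2(x-p)B_m,\qquad\sum_i|\nabla P_i|^2=\frac{m(m+2-n)}2B_m .
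\]
The affine function $\ell_m(x)=\ell_m(p)+\nabla r(x_m)\cdot(x-p)$ has bounded coefficients. These identities therefore provide finitely many $G_k,G_k'\in\cH$, each a multiple of some $P_i$ or of one of its first derivatives, such that on $K$
\[
\ell_mB_m=\sum_kG_kG_k',\qquad\sum_k\big(G_k^2+G_k'^2\big)\le CB_m ,
\]
with $C$ independent of $m$. Let $\mathbf 1_\epsilon$ denote multiplication by the indicator function of $\{|x-x_0|<\epsilon\}$. By \eqref{compact}, \eqref{conc} and the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\int_\Omega(W_1-W_2)\ell_mB_m\,dx\Big|
&\le C\Big(\sum_k\|\cK(\sqrt a\,\omega G_k)\|_{L^2}^2\Big)^{1/2}\\
&\le C\|\cK\mathbf 1_\epsilon\|+C\|\cK\|\Big(\int_{|x-x_0|\ge\epsilon}a\omega^2B_m\,dx\Big)^{1/2}.
\end{align*}
The last term tends to zero as $m\to\infty$. Since $\cK$ is compact, $\|\cK\mathbf 1_\epsilon\|\to0$ as $\epsilon\to0$.
\end{proof}

We can now eliminate the coefficients by comparing two folds.

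\begin{prop}\label{prop:flux}
For all $g\in\cB$ and $h\in C^2(\bd)$,
\begin{equation}\label{flux}
\dn v_{1,h}=\dn v_{2,h}\quad\text{on }\bd .
\end{equation}
\end{prop}

\begin{proof}
Write $W_j^g=a_j\omega w_j^g$, where $w_j^g=f''(u_j^g)\rho_j^g$ belongs to $C^{1,3/4}(\cl)$ by Proposition~\ref{prop:ratio}. For $g,g'\in\cB$ let $E=w_1^gw_2^{g'}-w_1^{g'}w_2^g$. Then
\begin{equation}\label{eliminate}
(w_1^{g'}+w_2^{g'})(W_1^g-W_2^g)-(w_1^g+w_2^g)(W_1^{g'}-W_2^{g'})=a\omega E .
\end{equation}
On $\bd$ we have $u_1^g=u_2^g$, so $E=0$ there by \eqref{rho}. Hence $\Theta=E/\omega$ is continuous on $\cl$ and equals $\dn E/\dn\omega$ on $\bd$. We integrate \eqref{eliminate} against $B_m$. Proposition~\ref{prop:null} and \eqref{delta} show that $\Theta(x_0)=0$ at every exposed point $x_0$.

Fix such a point. Call $g$ \emph{regular} if $f''f'''$ is nonzero at both $u_1^g(x_0)$ and $u_2^g(x_0)$. The zero set of $f''f'''$ is nowhere dense by (A-3), and the maps $g\mapsto u_j^g(x_0)$ are continuous and open. So the regular $g$ are dense in $\cB$.

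Suppose first that $x_0\in\Omega$. By \eqref{rho}, the equation $E(x_0)=0$ says that
\[
f''(u_1^g)f''(u_2^{g'})=f''(u_1^{g'})f''(u_2^g)\quad\text{at }x_0 .
\]
Differentiating in $g$ and then setting $g'=g$, we obtain
\[
f'''(u_1)f''(u_2)\,v_{1,h}=f''(u_1)f'''(u_2)\,v_{2,h}\quad\text{at }x_0 .
\]
The two coefficients are equal by \eqref{peak}, and they are nonzero if $g$ is regular. Thus $v_{1,h}(x_0)=v_{2,h}(x_0)$ for regular $g$, and by continuity for all $g$. Since exposed points are dense in $\partial U$, the function $v_{1,h}-v_{2,h}$ vanishes on $\partial U\cap\Omega$. It also vanishes on $\bd$ and is harmonic in $U\cap\Omega$. By the maximum principle it is zero in $U\cap\Omega$, which proves \eqref{flux} on $\bd\setminus K$.

Suppose next that $x_0\in K\cap\bd$. Put
\[
t=u_1^g(x_0),\qquad t'=u_1^{g'}(x_0),\qquad J(g)=\dn(u_1^g-u_2^g)(x_0).
\]
By \eqref{rho} and $\dn\rho_j=0$, the equation $\dn E(x_0)=0$ says that
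\[
f'''(t)f''(t')J(g)=f''(t)f'''(t')J(g').
\]
Differentiating in $g$ at $g'=g$ gives
\begin{equation}\label{robin}
f''(t)f'''(t)\,\dn(v_{1,h}-v_{2,h})(x_0)=\beta\,v_{1,h}(x_0),
\end{equation}
where $\beta$ does not depend on $h$. By \eqref{peak}, $\beta=0$. Hence \eqref{flux} holds at $x_0$ for regular $g$, and so for all $g$.
\end{proof}

The remaining step follows the first order linearization argument of~\cite{JNS}. We use the solution of the linear Calder\'on problem in the following form. If $V_1,V_2\in L^\infty(\Omega)$ and the $H^1$ solutions of $(\Delta+V_j)v=0$ have the same sets of Cauchy data $(v|_\bd,\dn v)$, then $V_1=V_2$. See~\cite{SU,Uhlmann} for $n\ge3$ and~\cite[Theorem 2.2]{BIY} for $n=2$. Zero is allowed to be a Dirichlet eigenvalue.

\begin{prop}\label{prop:gauge}
If \eqref{flux} holds for all $g\in\cB$ and $h\in C^2(\bd)$, then $\chi=u_2^g-u_1^g$ does not depend on $g$. It vanishes on $\bd$, and for almost every $x\in\Omega$ there is a nonempty open interval of $t$ on which
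\begin{equation}\label{gauge}
F_2(x,t+\chi(x))=F_1(x,t)-\Delta\chi(x).
\end{equation}
\end{prop}

\begin{proof}
Fix $g$, and let $v\in H^1(\Omega)$ solve $L_1v=0$. Choose smooth $h_k\to v|_\bd$ in $H^{1/2}(\bd)$. Then $DT(g)h_k\to\int_\bd v\,\dn\phi_1\,dS=0$. By \eqref{corrector}, $v_{j,h_k}$ converges in $H^1$ to a solution $v_j$ of $L_jv_j=0$ with the same trace as $v$. By \eqref{flux}, $\dn v_1=\dn v_2$. Now $v=v_1+c\phi_1$ for some constant $c$, and $v_2+c\phi_2$ has the same Cauchy data as $v$. By symmetry the two sets of Cauchy data agree, and so $V_1=V_2$.

It follows that $v_{1,h}-v_{2,h}$ is a multiple of $\phi_1$. Its normal derivative vanishes, so it is zero. Hence the derivative of $u_2^g-u_1^g$ with respect to $g$ is zero on $\cB$.

Subtracting the two equations \eqref{pde} gives \eqref{gauge} at $t=u_1^g(x)$, for each $g$ and almost every $x$. Take $g=g_*+\epsilon h$ with a fixed nonconstant $h$. Using rational $\epsilon$ and continuity, we may choose the exceptional set independently of $\epsilon$. The derivative of $u_1^g(x)$ at $\epsilon=0$ is $v_{1,h}(x)$. This is a nontrivial solution of a Schr\"odinger equation with bounded potential, so it vanishes only on a null set~\cite{dFG}. For almost every $x$, the values $u_1^g(x)$ therefore cover an open interval.
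\end{proof}

\begin{thm}\label{thm:main}
Let $F_j=a_j(x)f(t)$, $j=1,2$, satisfy (A-1)--(A-4). Suppose that both media have a transversal fold with boundary value $\tau_*\gamma_*$, and that
\[
\tau_1(\gamma)=\tau_2(\gamma)\quad\text{for all $\gamma$ in a neighborhood of $\gamma_*$ in }C^2(\bd).
\]
Then $a_1=a_2$ almost everywhere. The same conclusion holds under Hypothesis~\ref{hyp}.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:flux} and~\ref{prop:gauge}, for almost every $x$ and all $t$ in an open interval,
\[
a_2f(t+\chi)=a_1f(t)-\Delta\chi,\qquad a_2f'(t+\chi)=a_1f'(t).
\]
By (A-3), $f'$ does not vanish on an interval. Thus $a_1(x)$ and $a_2(x)$ are either both zero or both nonzero. In the first case $\Delta\chi(x)=0$. In the second, (A-4) gives $a_2f(t+\chi)=a_1f(t)$, and again $\Delta\chi(x)=0$. Since $\chi\in Y$ vanishes on $\bd$, we conclude that $\chi=0$, and then $a_1=a_2$.
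\end{proof}

\begin{remark}
Assumption (A-4) cannot be omitted. Let $f(t)=e^t-1$, $a_1=\lambda_1\omega/(e^\omega-1)$ and $a_2=a_1e^\omega$. The map $u\mapsto u-\omega$ is a bijection from the solutions for $a_1$ to the solutions for $a_2$. It preserves boundary values and folds, so the two media have the same thresholds.
\end{remark}

Finally, we allow the nonlinearity itself to be unknown. The gauge is larger than the one for Cauchy data in~\cite{Sun,JNS}, since no condition is placed on $\dn\chi$.

\begin{thm}\label{thm:gauge}
Assume (A-1). Let $F_1,F_2\in C^\infty(\cl\times\R)$ be real analytic in $t$, and suppose that $\partial_t^3F_1(y,\cdot)\not\equiv0$ for $y$ in a dense subset of $\bd$. If Hypothesis~\ref{hyp} holds, then there is $\chi\in C^\infty(\cl)$ with $\chi|_\bd=0$ such that \eqref{gauge} holds on $\cl\times\R$. Conversely, two media related in this way have the same thresholds.
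\end{thm}

\begin{proof}
The relations \eqref{rho}, \eqref{peak} and Propositions~\ref{prop:compact}, \ref{prop:conc}, \ref{prop:null} and~\ref{prop:gauge} require only a bounded function $a\ge0$ satisfying \eqref{bounds}. We apply them with $a=1$, so that every $y\in\bd$ is exposed. Let $w_j=\partial_t^2F_j(x,u_j)\rho_j$. Proposition~\ref{prop:null}, with $x_0=y$ and $r=1$, gives
\[
\int_\Omega\omega(w_1-w_2)B_m\,dx\to0 .
\]
The contribution from outside any neighborhood of $y$ tends to zero. If $w_1(y)\ne w_2(y)$, then near $y$ the function $w_1-w_2$ has one sign and modulus at least $c\omega$ with $c>0$, which contradicts \eqref{conc}. So $w_1=w_2$ on $\bd$. Applying \eqref{delta} to $\Theta=(w_1-w_2)/\omega$ then gives $\dn w_1=\dn w_2$.

The values $t=u_1^g(y)$, $g\in\cB$, fill an open interval. The first equality thus implies $\partial_t^2F_1(y,\cdot)=\partial_t^2F_2(y,\cdot)$, and the second becomes
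\[
\partial_t^3F_1(y,t)\,\dn(u_1^g-u_2^g)(y)=\nu\cdot\nabla_x\partial_t^2(F_2-F_1)(y,t).
\]
Differentiation in $g$ yields \eqref{robin}, with $\partial_t^3F_1(y,t)$ in place of $f''(t)f'''(t)$. As before $\beta=0$ by \eqref{peak}. For $y$ in a dense subset of $\bd$ the coefficient is nonzero for a dense set of $g$, and \eqref{flux} follows by continuity. By Proposition~\ref{prop:gauge} and analyticity, \eqref{gauge} holds for almost every $x$ and all $t$. Taking $t=0$ shows that $\chi$ is smooth, by elliptic regularity, so \eqref{gauge} holds everywhere.

Conversely, if \eqref{gauge} holds, then $u\mapsto u+\chi$ is a bijection between the solutions of the two equations. It preserves the boundary value, $F_t(x,u)$ and $F_{tt}(x,u)$, and hence the folds.
\end{proof}

\section{Application to Thermal Ignition}

In the Frank-Kamenetskii model~\cite{FK}, $u$ is a scaled temperature, $a\ge0$ describes the distribution of the reactant, and
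\begin{equation}\label{gelfand}
-\Delta u=a(x)e^u\quad\text{in }\Omega,\qquad u=g\quad\text{on }\bd .
\end{equation}
Let $\cS_a$ be the set of $g\in C^2(\bd)$ for which \eqref{gelfand} has a bounded weak solution. Such solutions belong to $Y$. The body ignites when $g\notin\cS_a$. We assume in this section that $2\le n\le9$, in which case no hypothesis on folds is needed.

\subsection{Forward Problem}
The existence of a fold follows from the argument of Crandall and Rabinowitz~\cite{CR}. We include it because $a$ is only bounded and may vanish.

\begin{prop}\label{prop:ignition}
Let $a\in L^\infty(\Omega)$ be nonnegative and nonzero. For every $g\in C^2(\bd)$ there is a number $T(g)$ such that $g+s\in\cS_a$ if and only if $s\le T(g)$. A fold with boundary value $g+s$ exists exactly when $s=T(g)$. Moreover,
\begin{equation}\label{lipschitz}
|T(g)-T(g')|\le\sup_{\operatorname{supp}a}|H_g-H_{g'}| .
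\end{equation}
\end{prop}

\begin{proof}
With $u=H_g+s+w$, $\lambda=e^s$ and $b=ae^{H_g}$, the problem becomes $-\Delta w=\lambda be^w$, $w|_\bd=0$. The implicit function theorem gives a branch $w_\lambda\ge0$, starting from $w_0=0$, on a maximal interval $[0,\lambda_*)$ on which the least Dirichlet eigenvalue of $-\Delta-\lambda be^{w}$ is positive. The branch is increasing by the maximum principle, and
\begin{equation}\label{stable}
\lambda\int_\Omega be^w\eta^2\,dx\le\int_\Omega|\nabla\eta|^2dx,\qquad\eta\in H^1_0(\Omega).
\end{equation}
In particular $\lambda_*<\infty$. Let $0<q<2$. Taking $\eta=e^{qw}-1$ in \eqref{stable} and testing the equation with $e^{2qw}-1$, we obtain
\[
\Big(1-\frac q2\Big)\int_\Omega be^{(2q+1)w}dx\le2\int_\Omega be^{(q+1)w}dx .
\]
By H\"older's inequality the left side is bounded independently of $\lambda$. Since $b$ is bounded, $be^w$ is bounded in $L^{2q+1}$. As $n\le9$, we can choose $2q+1>n/2$. Then $w_\lambda$ is bounded in $L^\infty$, hence in $Y$, and it converges in $Y$ to a solution at $\lambda_*$. The least eigenvalue there is zero, for otherwise the branch could be continued. Since $\int ae^u\phi^3>0$, this solution is a fold. We set $T(g)=\log\lambda_*$.

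Now let $u$ be any fold and $\tilde u$ any solution, with arbitrary boundary values. Convexity of the exponential gives $L(\tilde u-u)\ge0$. By \eqref{green},
\begin{equation}\label{support}
\int_\bd(\tilde u-u)\,\dn\phi\,dS\ge0 .
\end{equation}
Thus no solution exists after a positive constant is added to the boundary value of a fold. This proves the first two assertions. Applying \eqref{support} with the boundary values $g+T(g)$ and $g'+T(g')$, and using \eqref{first}, we get
\[
T(g')-T(g)\le\int_\Omega V\phi\,(H_g-H_{g'})\,dx .
\]
The function $V\phi=ae^u\phi$ is nonnegative, and it has integral $1$ by \eqref{green} with $w=1$. Exchanging $g$ and $g'$ gives \eqref{lipschitz}.
\end{proof}

Near the boundary value of any fold, this function $T$ coincides with the one in Proposition~\ref{prop:fold}.

\subsection{Measurements}
Each measurement now records only whether a given boundary temperature leads to ignition.

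\begin{thm}\label{thm:ignition}
Assume (A-1) with $2\le n\le9$, and let $a_1,a_2\in L^\infty(\Omega)$ be nonnegative. If $\cS_{a_1}$ and $\cS_{a_2}$ contain the same smooth functions, then $a_1=a_2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:ignition}, $\cS_a$ contains all constants if and only if $a=0$. We may therefore assume that both coefficients are nonzero. Then $T_1=T_2$ on smooth functions, and on $C^2(\bd)$ by \eqref{lipschitz}. Both media have a fold whose boundary value is the constant $T_1(0)$. So Hypothesis~\ref{hyp} holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Partial Data}
If the reactant stays away from the surface, it is enough to control the temperature on an arbitrarily small patch.

\begin{coro}
Assume (A-1) with $2\le n\le9$ and $\bd$ connected. Let $\Gamma\subset\bd$ be nonempty and open, and let $a_1,a_2\in L^\infty(\Omega)$ be nonnegative with compact support in $\Omega$. If $\cS_{a_1}\cap C_c^\infty(\Gamma)=\cS_{a_2}\cap C_c^\infty(\Gamma)$, then $a_1=a_2$.
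\end{coro}

\begin{proof}
Let $K$ be the support of $a_1+a_2$. We claim that the functions $H_g|_K$, $g\in C_c^\infty(\Gamma)$, are dense in $\cH$. Suppose that a measure $\mu$ on $K$ annihilates them, and let $w$ be its Dirichlet Green potential. Since $\int H_g\,d\mu=-\int_\bd g\,\dn w\,dS$, the Cauchy data of $w$ vanish on $\Gamma$. The function $w$ is harmonic in a connected collar of $\bd$, so it vanishes there by unique continuation. Hence $\mu$ annihilates $\cH$, which proves the claim.

Set $T_j=+\infty$ if $a_j=0$. If $a_1\ne a_2$, then by Theorem~\ref{thm:ignition} there is a $g$ with, say, $T_1(g)<T_2(g)$. After adding a constant to $g$, we have $T_1(g)<0<T_2(g)$. By the claim and \eqref{lipschitz}, the same inequalities hold for some $g'\in C_c^\infty(\Gamma)$. Then $g'$ belongs to $\cS_{a_2}$ but not to $\cS_{a_1}$, a contradiction.
\end{proof}

\section{Discussion}

We have shown that the boundary values at which a semilinear medium switches determine the medium, although no state or flux is observed. The argument uses only an arbitrarily small piece of the hypersurface of folds. For a known nonlinearity it recovers any bounded nonnegative coefficient, and for an unknown analytic one it identifies the gauge exactly.

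Several questions are not settled here. Our data involve an open set of profiles, and we do not know whether a family with finitely many parameters, such as the one considered in~\cite{Ren}, is sufficient. Quadratic nonlinearities are excluded, since the weight $W$ then depends on the state only through $\phi$. Finally, the proof relies on compactness and gives no stability estimate. Such an estimate would be needed to assess reconstructions from noisy thresholds.

\end{document}
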